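\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\csupp}{\mathrm{csupp}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fo}{\mathfrak{o}}

\begin{document}

\title[Projective dimension of restrictions]{Projective dimension of restrictions for $(\mathrm{GL}_N(F), \mathrm{GL}_n(F))$}
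\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-Archimedean local field $F$ and any $n<N$, we compute the projective dimension of every Bernstein component of an irreducible generic representation of $\mathrm{GL}_N(F)$ restricted to $\mathrm{GL}_n(F)$. When $N=n+1$, this answers a question of D. Prasad on which components are projective, as well as the generic case of his question on their projective dimensions. We also determine the projective components for all irreducible unitary representations in any corank. The proof lengthens a segment one step at a time and then passes from right derivatives to left derivatives.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Write $G_n=\GL_n(F)$, where $F$ is a non-Archimedean local field of any characteristic. Fix $1\leq n<N$, set
\[ k=N-n, \]
and embed $G_n$ in $G_N$ by $g\mapsto \mathrm{diag}(g,I_k)$. For an irreducible smooth representation $\pi$ of $G_N$, the restriction $\pi|_{G_n}$ is the direct sum of its Bernstein components $\pi_{\fs}$. The study of the groups $\Ext^i_{G_n}(\pi,\sigma)$ was initiated by D. Prasad \cite{Pr18}. In \cite[Section 5]{Pr23}, he raises the following two questions for $k=1$:
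\begin{enumerate}
\item[(Q1)] For generic $\pi$, exactly which components $\pi_{\fs}$ fail to be projective?
\item[(Q2)] For $\pi$ generic or not, what is the projective dimension of $\pi_{\fs}$?
\end{enumerate}

We recall what is known for $k=1$. Chan and Savin \cite{CS21} proved that higher Ext-groups vanish when $\pi$ and $\sigma$ are both generic, and that essentially square-integrable representations have projective restriction. Chan \cite{Ch21} classified those $\pi$ for which all the components are projective, and in \cite{Ch23} he extended the vanishing theorem to standard representations. Sufficient conditions for a single component to be projective are given in \cite{Pr23}. In the other direction, Qadri \cite{Qa24} and Chan--Qadri \cite{CQ26} produced non-zero Ext-groups between representations of Arthur type.

Our main result computes the projective dimension for all generic representations, with no restriction on $k$. Write $\rho\sim\rho'$ if the cuspidal representations $\rho$ and $\rho'$ are unramified twists of each other. If $\fs$ is the inertial class of $\rho'_1\boxtimes\ldots\boxtimes\rho'_e$, let $\mu_{\fs}(\rho)$ be the number of $j$ with $\rho'_j\sim\rho$.

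\begin{theorem}\label{thm intro pd} (=Theorem \ref{thm pd})
Let $\pi=\St(\Delta_1)\times\ldots\times\St(\Delta_l)$ be an irreducible generic representation of $G_N$, where the segment $\Delta_i$ consists of $d_i$ unramified twists of a cuspidal representation $\rho_i$. For any inertial class $\fs$ of $G_n$,
\[ \pd \pi_{\fs}=\max_I \sum_{i\in I} d_i, \]
where $I$ runs over the subsets of $\{1,\ldots,l\}$ such that, for every cuspidal $\rho$,
\begin{equation}\label{eqn constraint}
\sum_{i\in I,\ \rho_i\sim\rho}(d_i+k)\leq \mu_{\fs}(\rho).
\end{equation}
\end{theorem}

For instance, the Iwahori component of an irreducible unramified principal series has projective dimension $\lfloor n/(k+1)\rfloor$. Taking $k=1$, we obtain a complete answer to (Q1):

\begin{corollary} (=Corollary \ref{cor corank one})
Let $\pi$ be an irreducible representation of $G_{n+1}$ with $\pi_{\fs}\neq 0$. Then $\pi_{\fs}$ is projective if and only if $\pi$ is generic and $\mu_{\fs}(\rho_i)\leq d_i$ for all $i$.
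\end{corollary}

For larger $k$, the formula gives an exact stable range:

\begin{corollary} (=Corollary \ref{cor stable})
Every irreducible generic representation of $G_N$ has projective restriction to $G_n$ if and only if $N\geq 2n$.
\end{corollary}

\noindent
This may be compared with a theorem of Chen, Li, Long, Tang and Zou \cite{CLLTZ}, by which the Weil representation of the dual pair $(G_n,G_m)$ is projective over $G_n$ exactly when $m\geq 2n-1$.

Theorem \ref{thm intro pd} is deduced from a finer statement, in which the cuspidal support of $\sigma$ is fixed. For a segment $\Delta=\{\nu^a\rho,\ldots,\nu^b\rho\}$, where $\nu=|\det|_F$, put
\[ \Delta^{+k}=\{\nu^{a-k/2}\rho,\nu^{a-k/2+1}\rho,\ldots,\nu^{b+k/2}\rho\}. \]

\begin{theorem} (=Theorem \ref{thm local})
Let $\pi$ be as in Theorem \ref{thm intro pd} and let $\chi$ be a cuspidal support for $G_n$. The largest $p$ such that $\Ext^p_{G_n}(\pi,\sigma)\neq 0$ for some irreducible $\sigma$ with cuspidal support $\chi$ is
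\[ \max\Big\{ \sum_{i\in I}d_i \ :\ \sum_{i\in I}\Delta_i^{+k}\subset\chi \mbox{ as multisets}\Big\}. \]
\end{theorem}

We also treat unitary representations, which need not be generic. By Tadi\'c \cite{Ta86}, these are products of twisted Speh representations $\nu^s u_\rho(d,\ell)$, where $u_\rho(d,1)$ is square-integrable (see Section \ref{ss speh}).

\begin{theorem} (=Theorem \ref{thm unitary})
Let $\pi=\prod_i\nu^{s_i}u_{\rho_i}(d_i,\ell_i)$ be an irreducible unitary representation of $G_N$ with $\pi_{\fs}\neq 0$. Then $\pi_{\fs}$ is projective if and only if, for all $i$,
\[ \ell_i\leq k \quad\mbox{and}\quad \mu_{\fs}(\rho_i)\leq d_i+k-\ell_i. \]
\end{theorem}

For non-generic $\pi$, our results concern projectivity only. We do not settle (Q2) in that case.

We now describe the method. Restriction from $G_{m+1}$ to $G_m$ belongs to a family of functors attached to Rankin--Selberg and Fourier--Jacobi models. Applied to a parabolically induced representation, each of them has one filtration governed by right derivatives and another governed by left derivatives. The idea of playing the two against each other is due to Chan and Savin \cite{CS21} and was developed in \cite{Ch21}. The form of the filtrations and the duality that we use extend those in \cite{Ch22, Ch23}, which in turn build on a reduction in \cite{GGP12}.

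The layers of either filtration usually have much larger projective dimension than the whole module, and so one has to control the cancellation between them. For this we use an exact sequence which compares $\St(\Delta)$ with the representation attached to a segment one step longer (Proposition \ref{prop steinberg}). After many steps, the lower end of the segment is far from $\chi$, and the left filtration then removes the segment altogether. Apart from terms coming from the remaining segments, only one term can survive this process. It is built from $\St(\Delta^{+k})$, and it is reached after $k$ dimension shifts. This explains why a segment of length $d$ uses $d+k$ cuspidal factors but raises the degree only by $d$.

\subsection{Organization of the paper}
Section \ref{s top} introduces the top degree of Ext at a cuspidal support and relates it to projective dimension.

Section \ref{s functors} constructs the Rankin--Selberg functors and establishes their duality, their filtrations and the exact sequence mentioned above.

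Section \ref{s generic} contains the results on generic representations, and Section \ref{s unitary} those on unitary representations.

When $k\geq 2$, a component $\pi_{\fs}$ need not be finitely generated. The appendix deals with this point by means of the Bruhat--Tits building.

\section{Top degrees of Ext-groups}\label{s top}

\subsection{Notations}\label{ss notations}
Representations are smooth and complex, and cuspidal representations are irreducible. We write $\Alg(G)$ for the category of representations of $G$, and $\deg X=m$ if $X\in\Alg(G_m)$. The trivial representation of the trivial group $G_0$ is denoted by $\mathbb C$. Induction and Jacquet functors are normalized. The product $X\times Y$ is parabolic induction, and $X^\vee$ is the smooth dual. Twisting by the inverse transpose is denoted by $\theta$. We have $\theta(X\times Y)\cong\theta(Y)\times\theta(X)$, and $\theta(\sigma)\cong\sigma^\vee$ for irreducible $\sigma$.

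The cuspidal support $\csupp(\sigma)$ is a multiset of cuspidal representations. We write multisets additively, and inclusions count multiplicities. For such a multiset $\chi$, let $|\chi|$ be its cardinality and let $\deg\chi$ be the sum of the degrees of its members. We write $\chi\in\fs$ if $\chi$ has inertial class $\fs$. The \emph{line} of $\rho$ is $\{\nu^j\rho:j\in\mathbb Z\}$. Two cuspidal representations $\rho,\rho'$ are \emph{unrelated} if $\rho'\not\cong\nu^{j/2}\rho$ for all $j\in\mathbb Z$.

We use the results of \cite{BZ77, Ze80} freely. For a segment $\Delta=[a,b]_\rho=\{\nu^a\rho,\ldots,\nu^b\rho\}$, let $\langle\Delta\rangle$ be the irreducible submodule and $\St(\Delta)$ the irreducible quotient of $\nu^a\rho\times\ldots\times\nu^b\rho$. Both are $\mathbb C$ if $\Delta$ is empty. The irreducible generic representations are the products $\St(\Delta_1)\times\ldots\times\St(\Delta_l)$ with pairwise unlinked segments, and the order of the factors does not matter.

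Let $X^{(i)}$ be the $i$-th (right) Bernstein--Zelevinsky derivative, and let ${}^{(i)}X=\theta(\theta(X)^{(i)})$ be the left derivative. With $r=\deg\rho$, the non-zero derivatives of $\St(\Delta)$ are
\begin{equation}\label{eqn der}
\St([a,b]_\rho)^{(jr)}\cong\St([a+j,b]_\rho),\qquad {}^{(jr)}\St([a,b]_\rho)\cong\St([a,b-j]_\rho)
\end{equation}
for $0\leq j\leq b-a+1$. The only non-zero right derivative of $\langle[a,b]_\rho\rangle$ of positive order is $\langle[a,b-1]_\rho\rangle$. Put $\Wh(X)=X^{(\deg X)}$. Let $U_m\subset G_m$ be the upper triangular unipotent group, let $\psi$ be its standard non-degenerate character, and let $\Pi_m=\ind_{U_m}^{G_m}\psi$.

Two standard facts will be used. First, suppose that $X$ and $Y$ lie in Bernstein blocks which have no cuspidal factor in common up to unramified twist. Then
\begin{equation}\label{eqn commute}
X\times Y\cong Y\times X,
\end{equation}
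naturally in $X$ and $Y$. Indeed, induction from the block of $X\boxtimes Y$ is an equivalence \cite{Ro02}. Its inverse is the corresponding component of the Jacquet functor, which sends $Y\times X$ to $X\boxtimes Y$ by the geometric lemma.

Second, in terms of smooth homology one has (see \cite{Pr18})
\begin{equation}\label{eqn homology}
\Ext^i_{G_m}(X,Y^\vee)\cong H_i(G_m,X\otimes Y)^*.
\end{equation}
Let $R=L\ltimes U$ be an algebraic subgroup of $G_m$ with $L$ reductive and $U$ unipotent, and let $\xi$ be a character of $U$ fixed by $L$. Then Shapiro's lemma reads
\begin{equation}\label{eqn shapiro}
H_i(G_m,\ind_R^{G_m}(X\otimes\xi)\otimes Y)\cong H_i(L,X\otimes r_{U,\xi^{-1}}(Y)),
\end{equation}
where $r_{U,\xi^{-1}}$ is the normalized twisted Jacquet functor.

\subsection{Top degree at a cuspidal support}

\begin{definition}
For $M\in\Alg(G_m)$ and $\deg\chi=m$, let $h_\chi(M)$ be the largest $i$ such that $\Ext^i_{G_m}(M,\sigma)\neq 0$ for some irreducible $\sigma$ with $\csupp(\sigma)=\chi$. If there is no such $i$, set $h_\chi(M)=-\infty$. We interpret $h_{\chi-\chi'}$ as $-\infty$ when $\chi'\not\subset\chi$.
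\end{definition}

The definition makes sense since $\Alg(G_m)$ has finite global dimension. The following lemma is immediate from long exact sequences.

\begin{lemma}\label{lem les}
\begin{enumerate}
\item For an exact sequence $0\to A\to B\to C\to 0$,
\begin{align*}
h_\chi(B)&\leq\max\{h_\chi(A),h_\chi(C)\},\\
h_\chi(A)&\leq\max\{h_\chi(B),h_\chi(C)-1\},\\
h_\chi(C)&\leq\max\{h_\chi(B),h_\chi(A)+1\}.
\end{align*}
In particular, $h_\chi(B)=h_\chi(A)$ if $h_\chi(C)\leq h_\chi(A)$.
\item If $p=h_\chi(M)\geq 0$, then $\Ext^p_{G_m}(M,-)$ is right exact on finite length representations with cuspidal support $\chi$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem product}
Let $\omega$ be irreducible and let $Y$ be any representation. Then
\[ h_\chi(\omega\times Y)=h_\chi(Y\times\omega)=|\csupp(\omega)|+h_{\chi-\csupp(\omega)}(Y). \]
\end{lemma}

\begin{proof}
The two products are treated in the same way. Let $L=G_{\deg\omega}\times G_{\deg Y}$, with Jacquet functor $r_L$, and put $T_i(Z)=H_i(L,(\omega\boxtimes Y)\otimes Z)$. For admissible $\sigma$, (\ref{eqn homology}) and (\ref{eqn shapiro}) give
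\begin{equation}\label{eqn frobenius}
\Ext^i(\omega\times Y,\sigma)\cong T_i(r_L(\sigma^\vee))^*.
\end{equation}
Let $\sigma_1,\sigma_2$ be irreducible with $\csupp(\sigma_1)+\csupp(\sigma_2)=\chi$. By the K\"unneth formula, $T_i(\sigma_1^\vee\boxtimes\sigma_2^\vee)\neq0$ if and only if $\Ext^j(\omega,\sigma_1)$ and $\Ext^{i-j}(Y,\sigma_2)$ are both non-zero for some $j$. This forces $\csupp(\sigma_1)=\csupp(\omega)$. Moreover, the largest $j$ for which $\Ext^j(\omega,\sigma_1)\neq0$ for some irreducible $\sigma_1$ is $|\csupp(\omega)|$ \cite{SS97, NP20}.

Hence the right hand side $p$ of the formula is the largest $i$ for which some $T_i(\sigma_1^\vee\boxtimes\sigma_2^\vee)$ is non-zero. This gives $h_\chi(\omega\times Y)\leq p$. If $p\geq0$, choose $\sigma_1,\sigma_2$ attaining $p$ and take $\sigma=\sigma_2\times\sigma_1$. The open orbit in the geometric lemma embeds $\sigma_1^\vee\boxtimes\sigma_2^\vee$ in $r_L(\sigma^\vee)$, and $T_{p+1}$ vanishes on the quotient. Thus $T_p(r_L(\sigma^\vee))\neq0$.
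\end{proof}

\subsection{Projective dimension and specialization}
The next proposition is proved in the appendix, independently of the sections in between. A property of $u\in\mathbb C^l$ holds for \emph{general} $u$ if it holds outside a countable union of affine hyperplanes.

\begin{proposition}\label{prop finite}
\begin{enumerate}
\item Let $\pi\in\Alg(G_N)$ have finite length. Then each $\pi_{\fs}$ is a direct sum of finitely generated $G_n$-representations, and
\[ \pd\pi_{\fs}=\max_{\chi\in\fs}h_\chi(\pi|_{G_n}). \]
\item Let $\pi_1,\ldots,\pi_l$ be irreducible of total degree $N$, and let $\chi=\chi^0+\chi^1+\ldots+\chi^l$ have degree $n$. For $u\in\mathbb C^l$, put
\[ \pi_u=\nu^{u_1}\pi_1\times\ldots\times\nu^{u_l}\pi_l,\qquad \chi_u=\chi^0+\nu^{u_1}\chi^1+\ldots+\nu^{u_l}\chi^l. \]
If $h_{\chi_u}(\pi_u|_{G_n})=p\geq0$ for general $u$, then
\[ h_\chi((\pi_1\times\ldots\times\pi_l)|_{G_n})\geq p. \]
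\end{enumerate}
\end{proposition}

\section{Rankin--Selberg functors}\label{s functors}

\subsection{Mirabolic products}
Let $P_m\subset G_m$ be the group of matrices with last row $(0,\ldots,0,1)$, and let $\Phi^\pm,\Psi^\pm$ be the exact functors of \cite[Section 3]{BZ77}. For $\tau\in\Alg(P_m)$, put $\tau^{(i)}=\Psi^-(\Phi^-)^{i-1}(\tau)$. For $t\geq1$, let $\gamma_t=\ind_{U_t}^{P_t}\psi$. This is the restriction to $P_t$ of any cuspidal representation of $G_t$.

We recall the products of \cite[4.12]{BZ77}. Let $Q\subset G_m$ be the standard parabolic subgroup with Levi subgroup $G_{m_1}\times\ldots\times G_{m_e}$. The group $P_m$ has $e$ orbits on $Q\backslash G_m$. The stabilizer for the $j$-th orbit projects onto the subgroup of the Levi in which $G_{m_j}$ is replaced by $P_{m_j}$. Given a representation $X_1\boxtimes\ldots\boxtimes X_e$ of that subgroup, twist it by $\delta_Q^{1/2}$ and take compactly supported sections over the orbit. This defines $X_1\times\ldots\times X_e\in\Alg(P_m)$. The products are exact in each variable, and they are associative by induction in stages.

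Let $\omega,X$ be representations of general linear groups and let $\tau\in\Alg(P_t)$. By \cite[Proposition 4.13]{BZ77}, there is an exact sequence
\begin{equation}\label{eqn mackey}
0\to(\omega|_P)\times X\to(\omega\times X)|_P\to\omega\times(X|_P)\to0,
\end{equation}
the functor $\tau\mapsto\omega\times\tau$ commutes with $\Phi^\pm$ and $\Psi^\pm$, and
\begin{equation}\label{eqn phi}
\begin{gathered}
\Phi^-(\gamma_{t+1}\times X)\cong\gamma_t\times X,\qquad \Phi^-(\gamma_1\times X)\cong X|_P,\\
\Psi^-(\gamma_{t+1}\times X)=0,\qquad \Psi^-(\gamma_1\times X)\cong X.
\end{gathered}
\end{equation}
Here $X|_P$ means $0$ if $\deg X=0$. It follows that
\begin{equation}\label{eqn gamma der}
(\gamma_t\times X)^{(j)}=0\ \ (j<t),\qquad (\gamma_t\times X)^{(t+i)}\cong X^{(i)}\ \ (i\geq0).
\end{equation}
The Bernstein--Zelevinsky filtration of $\tau$ has layers $\tau^{(i)}\times\gamma_i$, with the largest $i$ at the bottom. Finally, comparing modulus characters gives
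\begin{equation}\label{eqn shift}
(\omega\times\tau)|_{G_{\deg\omega+t-1}}\cong\nu^{1/2}\omega\times(\tau|_{G_{t-1}}).
\end{equation}

\subsection{The functors $K_n$ and their duality}
In this section, $n$ denotes any non-negative integer.

\begin{definition}
For $X\in\Alg(G_m)$, choose $t\geq1$ with $m+t>n$, and set
\[ K_n(X)=\big((\Phi^-)^{m+t-n-1}(\gamma_t\times X)\big)|_{G_n}. \]
By (\ref{eqn phi}), this does not depend on $t$. Set $K_j=0$ for $j<0$.
\end{definition}

The functor $K_n$ is exact and commutes with direct sums. We have
\[ K_{m-1}(X)\cong X|_{G_{m-1}},\qquad K_n(\mathbb C)\cong\Pi_n. \]
The following is a functorial form of the dual restriction in \cite{Ch22, Ch23}. As there, the proof uses an auxiliary cuspidal representation.

\begin{proposition}\label{prop duality}
Let $X\in\Alg(G_m)$ and $Y\in\Alg(G_n)$. Then
\begin{enumerate}
\item $\theta(K_n(X))\cong K_n(\theta(X))$;
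\item $H_i(G_n,K_n(X)\otimes Y)\cong H_i(G_m,X\otimes K_m(Y))$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K'_n=\theta\circ K_n\circ\theta$.

\noindent
{\bf Step 1: $K_n\cong K_n'$ as functors when $n\geq m$.} It suffices to let $X$ vary in one Bernstein block and to project the values to one block $\fs$ of $G_n$. Let $t=n+1-m$. Since $G_t$ has infinitely many inertial classes of cuspidal representations, there is a cuspidal representation $\rho$ of $G_t$ which occurs in neither block, even up to unramified twist. By (\ref{eqn mackey}) and (\ref{eqn shift}),
\[ K_n(X)_{\fs}\cong((\rho\times X)|_{G_n})_{\fs}. \]
Conjugating this statement by $\theta$ gives $K'_n(X)_{\fs}\cong((X\times\rho)|_{G_n})_{\fs}$. Now apply (\ref{eqn commute}).

\noindent
{\bf Step 2: an induced model when $n\geq m$.} Again let $t=n+1-m$. Let $S$ be the group of matrices
\[ \begin{pmatrix} u& x\\ 0& g\end{pmatrix}\in G_n,\qquad u\in U_{t-1},\ g\in G_m, \]
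acting on $X$ through $g$, twisted by $\psi(u)$. Write $P_{n+1}=G_n\ltimes F^n$. The product $\gamma_t\times X$ is defined on the open orbit, which we represent by the subspace spanned by $e_1,\ldots,e_{t-1},e_{n+1}$. On an open orbit, the twist by $\delta_Q^{1/2}$ is the twist by half-densities. Hence $\gamma_t\times X$ is the normalized compact induction from $S\ltimes F^{t-1}$, where $v\in F^{t-1}$ acts by $\psi(v_{t-1})$. Therefore
\[ K_n(X)\cong\ind_S^{G_n}\big(X\otimes\psi\otimes\Omega\big),\qquad \Omega=\ind_{F^{t-1}}^{F^n}\psi, \]
with $S$ acting unitarily on $\Omega$.

If $n=m$, this says that $K_m(X)\cong X\otimes\Omega$, and (2) follows. Suppose $n>m$. The Fourier transform identifies $\Omega$ with the smooth compactly supported half-densities on the affine space of linear forms on $F^n$ which agree with $e^*_{t-1}$ on $F^{t-1}$. The group $S$ is transitive on this space. The stabilizer of $e^*_{t-1}$ is $G_m\ltimes U$, where $U$ is the unipotent radical of the standard parabolic subgroup of type $(1,\ldots,1,m+1)$. Thus
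\[ K_n(X)\cong\ind_{G_m\ltimes U}^{G_n}(X\otimes\psi|_U). \]
On the other hand, $K_m(Y)$ is by definition the normalized $\psi$-twisted Jacquet module for the unipotent radical of type $(m+1,1,\ldots,1)$, restricted to the upper left copy of $G_m$. Applying $\theta$ and conjugating by the long Weyl element gives $K'_m(Y)\cong r_{U,\psi^{-1}}(Y)$. So (\ref{eqn shapiro}) yields a natural isomorphism
\begin{equation}\label{eqn mixed duality}
H_i(G_n,K_n(X)\otimes Y)\cong H_i(G_m,X\otimes K'_m(Y)).
\end{equation}
Conjugating by $\theta$, the same holds with $K$ and $K'$ interchanged.

\noindent
{\bf Step 3: conclusion.} Let $n>m$. Take $i=0$ and $X=C_c^\infty(G_m)$ in (\ref{eqn mixed duality}). The right hand side, with the second action of $G_m$ on $X$, is $K'_m(Y)$. In the interchanged version it is $K_m(Y)$. The two left hand sides are isomorphic by Step 1, compatibly with this action. This proves (1) in the remaining case, and then (\ref{eqn mixed duality}) proves (2).
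\end{proof}

For a sequence $\bn=(n_1,\ldots,n_k)$ of non-negative integers, put
\[ K_{\bn}=K_{n_k}\circ\ldots\circ K_{n_1}. \]
Restriction from $G_N$ to $G_{N-k}$ is the case $n_t=N-t$. Our inductions will lead to other sequences, and so we set
\[ h^k_\chi(X)=\max_{\bn} h_\chi(K_{\bn}(X)), \]
where $\bn$ runs over all sequences of length $k$ with $n_k=\deg\chi$. By Proposition \ref{prop duality}(2) and (\ref{eqn homology}),
\begin{equation}\label{eqn duality}
\Ext^i(K_{\bn}(X),Y^\vee)\cong\Ext^i(K_{\bn^*}(Y),X^\vee),
\end{equation}
where $\bn^*=(n_{k-1},\ldots,n_1,\deg X)$.

\subsection{Left and right filtrations}
For the restriction functor, the following filtrations are those of \cite{Ch22, Ch23}.

\begin{lemma}\label{lem filtration}
Let $\omega$ and $X$ be any representations, and let $w=\deg\omega$.
\begin{enumerate}
\item $K_n(\omega\times X)$ has a filtration with layers $\nu^{1/2}\omega^{(i)}\times K_{n-w+i}(X)$ for $0\leq i\leq w$, with the largest $i$ at the bottom.
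\item $K_n(X\times\omega)$ has a filtration with layers $K_{n-w+i}(X)\times\nu^{-1/2}\cdot{}^{(i)}\omega$ for $0\leq i\leq w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t$ large. By (\ref{eqn gamma der}), the Bernstein--Zelevinsky layers of $\gamma_t\times\omega$ are $\omega^{(i)}\times\gamma_{t+i}$. By associativity, $\gamma_t\times(\omega\times X)$ then has layers $\omega^{(i)}\times(\gamma_{t+i}\times X)$. Applying a power of $\Phi^-$ and (\ref{eqn shift}) gives (1). Part (2) follows from (1) and Proposition \ref{prop duality}(1).
\end{proof}

By a \emph{right $k$-factor} of a finite length representation $\omega$, we mean an irreducible subquotient of some $(\ldots(\omega^{(i_1)})\ldots)^{(i_k)}$ with $i_1,\ldots,i_k\geq0$. Left $k$-factors are defined similarly. Iterating the lemma, we get:

\begin{corollary}\label{cor filtration}
Let $\omega$ be irreducible and let $\bn$ have length $k$.
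\begin{enumerate}
\item $K_{\bn}(\omega\times X)$ has a finite filtration with layers of the form
\[ \nu^{k/2}\omega'\times K_{\bn'}(X), \]
where $\omega'$ is a right $k$-factor of $\omega$ and $\bn'$ has length $k$.
\item Let $\omega_t$ be the irreducible representation obtained from $\omega$ by taking the highest derivative $t$ times. If $n_t\geq\deg\omega_t$ for $1\leq t\leq k$, then the bottom layer in (1) has $\omega'=\omega_k$ and $n'_t=n_t-\deg\omega_t$.
\item $K_{\bn}(X\times\omega)$ has a finite filtration with layers of the form
\[ K_{\bn'}(X)\times\nu^{-k/2}\omega', \]
where $\omega'$ is a left $k$-factor of $\omega$ and $\bn'$ has length $k$.
\end{enumerate}
\end{corollary}

Call $Y\in\Alg(G_m)$ \emph{flat} if $H_i(G_m,Y\otimes Z)=0$ for all $i>0$ and all $Z$. For example, $\mathbb C\in\Alg(G_0)$ is flat.

\begin{lemma}\label{lem flat}
Let $Y$ be flat with $\Wh(Y)\neq0$, and let $\bn$ have length $k\geq1$. Then $K_{\bn}(Y)$ is flat and contains $\Pi_{n_k}$. Moreover, $h_\chi(K_{\bn}(Y))=0$ for every $\chi$ of degree $n_k$.
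\end{lemma}

\begin{proof}
Since $\Wh(\Pi_j)\neq0$ for all $j$, it suffices to treat one functor $K_n$. Flatness follows from Proposition \ref{prop duality}(2). Lemma \ref{lem filtration}(1), applied to $Y\times\mathbb C$, shows that $K_n(Y)$ contains $\Wh(Y)\otimes\Pi_n$.

Let $m=\deg Y$, and let $\sigma$ be the irreducible generic representation with cuspidal support $\chi$. For the same reason, $K_m(\sigma^\vee)$ contains $\Pi_m$. As $Y$ is flat,
\[ 0\neq\Wh(Y)\cong H_0(G_m,Y\otimes\Pi_m)\hookrightarrow H_0(G_m,Y\otimes K_m(\sigma^\vee)). \]
The dual of the last space is $\Hom_{G_n}(K_n(Y),\sigma)$.
\end{proof}

\subsection{An exact sequence for generalized Steinberg representations}
For $\omega=\St(\Delta)$, the layers below the top one in Lemma \ref{lem filtration}(1) fit together into a module of the same kind.

\begin{proposition}\label{prop steinberg}
Let $\delta=\St([a,b]_\rho)$ and $\delta^-=\St([a+1,b]_\rho)$, where $a\leq b$. For any $X$ and $n$, there is an exact sequence
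\[ 0\to K_n(\delta^-\times X)\to K_n(\delta\times X)\to\nu^{1/2}\delta\times K_{n-\deg\delta}(X)\to0. \]
\end{proposition}

\begin{proof}
Put $\rho'=\nu^a\rho$ and $r=\deg\rho$. By (\ref{eqn gamma der}), $\gamma_t\times\rho'$ contains $\gamma_{t+r}$ with quotient $\rho'\times\gamma_t$. Using the surjection $\rho'\times\delta^-\to\delta$, define
\[ f:\gamma_{t+r}\times\delta^-\hookrightarrow\gamma_t\times\rho'\times\delta^-\twoheadrightarrow\gamma_t\times\delta. \]
The cokernel of $f$ is a quotient of $\rho'\times(\gamma_t\times\delta^-)$. Hence every composition factor of every derivative of the cokernel has $\rho'$ in its cuspidal support.

By (\ref{eqn der}) and (\ref{eqn gamma der}), the non-zero derivatives of $\gamma_t\times\delta$ of order greater than $t$ are $\St([a+j,b]_\rho)$, in order $t+jr$ with $j\geq1$. None of them has $\rho'$ in its cuspidal support, and so $f$ is surjective on these derivatives. They are irreducible, and they are exactly the non-zero derivatives of $\gamma_{t+r}\times\delta^-$, in the same orders. Therefore $f$ is injective, and the only non-zero derivative of its cokernel is $\delta$, in order $t$. We obtain
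\[ 0\to\gamma_{t+r}\times\delta^-\to\gamma_t\times\delta\to\delta\times\gamma_t\to0. \]
Now take $t$ large, form the product with $X$, apply a power of $\Phi^-$, and use (\ref{eqn shift}).
\end{proof}

\section{Projective dimension for generic representations}\label{s generic}

\subsection{Lengthening a segment}

\begin{proposition}\label{prop lengthen}
Let $k\geq1$. Let $\Delta=[a,b]_\rho$, $d=b-a+1$ and $r=\deg\rho$, and put $\delta_j=\St([a-j,b]_\rho)$ for $j\geq0$. Suppose that $\chi$ and $Y$ satisfy:
\begin{enumerate}
\item[(i)] $\nu^{a-k/2-1}\rho\notin\chi$;
\item[(ii)] $\delta_j\times Y\cong Y\times\delta_j$ for all large $j$.
\end{enumerate}
Set $p=\max\{h^k_\chi(Y),\ d+h^k_{\chi-\Delta^{+k}}(Y)\}$. Then:
\begin{enumerate}
\item $h^k_\chi(\St(\Delta)\times Y)\leq p$.
\item Let $\bn$ have length $k$ with $n_k=\deg\chi$. Suppose that the integers $n'_t=n_t-(d+t)r$ are non-negative, and that
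\[ d+h_{\chi-\Delta^{+k}}(K_{\bn'}(Y))=p\geq0. \]
Then $h_\chi(K_{\bn}(\St(\Delta)\times Y))=p$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\leq t\leq k$ and $j\geq0$, let $\mathcal M(t,j)$ be the set of representations of $G_{\deg\chi}$ of the form
\[ K_{\mathbf b}\big(\nu^{t/2}\delta_j\times K_{\mathbf a}(Y)\big), \]
where $\mathbf a$ has length $t$ and $\mathbf b$ has length $k-t$, together with $0$. A sequence of length zero gives the identity functor. Let $h(t,j)$ be the maximum of $h_\chi$ on $\mathcal M(t,j)$.

For $t<k$, apply Proposition \ref{prop steinberg} to $\nu^{t/2}\delta_{j+1}$ and $K_{\mathbf a}(Y)$, and then apply the remaining $k-t-1$ functors. This gives exact sequences
\begin{equation}\label{eqn ABC}
\begin{gathered}
0\to A\to B\to C\to0,\\
A\in\mathcal M(t,j),\quad B\in\mathcal M(t,j+1),\quad C\in\mathcal M(t+1,j+1).
\end{gathered}
\end{equation}
Since the ranks are arbitrary, every member of $\mathcal M(t,j)$ occurs as some $A$, and every member of $\mathcal M(t+1,j+1)$ occurs as some $C$. By Lemma \ref{lem les},
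\begin{align}
h(t+1,j+1)&\leq\max\{h(t,j+1),\ h(t,j)+1\},\label{eqn forward}\\
h(t,j)&\leq\max\{h(t,j+1),\ h(t+1,j+1)-1\}.\label{eqn backward}
\end{align}
We claim that
\begin{equation}\label{eqn claim}
h(t,j)\leq t+p\qquad\mbox{whenever } j\geq t.
\end{equation}
The case $t=j=0$ is (1).

\noindent
{\bf Step 1: large $j$.} By (ii), the members of $\mathcal M(0,j)$ have the left filtration of Corollary \ref{cor filtration}(3). By (\ref{eqn der}), a left $k$-factor of $\delta_j$ of positive degree has $\nu^{a-j}\rho$ in its cuspidal support. For large $j$, we have $\nu^{a-j-k/2}\rho\notin\chi$, and the corresponding layers have $h_\chi=-\infty$ by Lemma \ref{lem product}. The other layers are of the form $K_{\mathbf a}(Y)$ with $\mathbf a$ of length $k$. Thus $h(0,j)\leq p$ for all large $j$. By (\ref{eqn forward}) and induction on $t$, the claim holds for every $t$ when $j$ is large.

\noindent
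{\bf Step 2: $t=k$.} If $j>k$, the cuspidal support of $\nu^{k/2}\delta_j$ contains $\nu^{a-k/2-1}\rho$. So $h(k,j)=-\infty$ by (i). If $j=k$, then $\nu^{k/2}\delta_k=\St(\Delta^{+k})$, and Lemma \ref{lem product} gives
\[ h(k,k)=d+k+h^k_{\chi-\Delta^{+k}}(Y)\leq k+p. \]

\noindent
{\bf Step 3: the general case.} The claim now follows from (\ref{eqn backward}). We use descending induction on $t$, starting from Step 2, and for each $t$ descending induction on $j$, starting from Step 1.

\noindent
{\bf Step 4: proof of (2).} For $0\leq t\leq k$, put
\[ M_t=K_{(n_{t+1},\ldots,n_k)}\big(\nu^{t/2}\delta_t\times K_{(n'_1,\ldots,n'_t)}(Y)\big)\in\mathcal M(t,t). \]
By hypothesis and Lemma \ref{lem product}, $h_\chi(M_k)=k+p$. For $t<k$, one of the sequences (\ref{eqn ABC}) is
\[ 0\to M_t\to B_t\to M_{t+1}\to0, \]
and $h_\chi(B_t)\leq t+p$ by (\ref{eqn claim}). If $h_\chi(M_{t+1})=t+1+p$, then Lemma \ref{lem les} forces $h_\chi(M_t)\geq t+p$, and equality holds by (\ref{eqn claim}). Hence $h_\chi(M_0)=p$.
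\end{proof}

\subsection{Upper bound}
Let $\pi=\St(\Delta_1)\times\ldots\times\St(\Delta_l)$ be an irreducible generic representation of any degree, and put $d_i=|\Delta_i|$. For any $\chi$, define
\[ \kappa(\pi,\chi)=\max\Big\{\sum_{i\in I}d_i\ :\ I\subset\{1,\ldots,l\},\ \sum_{i\in I}\Delta_i^{+k}\subset\chi\Big\}. \]

\begin{proposition}\label{prop upper}
We have $h^k_\chi(\pi)\leq\kappa(\pi,\chi)$.
\end{proposition}

\begin{proof}
We argue by induction on $l+|\chi|$. The case $l=0$ follows from Lemma \ref{lem flat}.

Let $l>0$, and fix a line which meets $\csupp(\pi)$. Among the segments of $\pi$ on this line, consider those with the smallest beginning, and let $\Delta=[a,b]_\rho$ be a longest one. Write $\pi=\St(\Delta)\times\pi'$. The segments of $\pi$ are unlinked, and so a segment of $\pi'$ on this line is either contained in $\Delta$ or begins at an exponent greater than $b+1$. In both cases it is unlinked with $[a-j,b]_\rho$ for every $j\geq0$. Hence $Y=\pi'$ satisfies condition (ii) of Proposition \ref{prop lengthen}. Put $z=\nu^{a-k/2-1}\rho$.

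{\bf Case 1:} $z\notin\chi$. By Proposition \ref{prop lengthen}(1) and induction,
\[ h^k_\chi(\pi)\leq\max\{\kappa(\pi',\chi),\ |\Delta|+\kappa(\pi',\chi-\Delta^{+k})\}=\kappa(\pi,\chi), \]
where the second entry is omitted if $\Delta^{+k}\not\subset\chi$.

{\bf Case 2:} $z\in\chi$. We may assume that $p=h^k_\chi(\pi)\geq0$. Choose $\bn$ and an irreducible $\sigma$ with cuspidal support $\chi$ such that $\Ext^p(K_{\bn}(\pi),\sigma)\neq0$. Among the segments on the line of $z$ in the Zelevinsky multisegment of $\sigma$, let $\Gamma=[c,c']_\rho$ be one with the smallest beginning. Then
\[ c\in a-k/2-1-\mathbb Z_{\geq0}. \]
No segment of $\sigma$ precedes $\Gamma$. Hence $\sigma$ is a quotient of $\langle\Gamma\rangle\times X$, where $X$ is the product, in a suitable order, of the $\langle\Gamma'\rangle$ for the other segments $\Gamma'$. By Lemma \ref{lem les}(2) and (\ref{eqn duality}),
\[ \Ext^p\big(K_{\bn^*}(\langle[-c',-c]_{\rho^\vee}\rangle\times X^\vee),\pi^\vee\big)\neq0. \]
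So $\Ext^p(-,\pi^\vee)$ is non-zero on a layer $\nu^{k/2}\omega'\times K_{\bn'}(X^\vee)$ of the filtration in Corollary \ref{cor filtration}(1).

Suppose that $\deg\omega'>0$. Then $\omega'=\langle[-c',-c-t]_{\rho^\vee}\rangle$ with $0\leq t\leq k$, and Lemma \ref{lem product} implies that $\nu^{c+t-k/2}\rho\in\csupp(\pi)$. But $c+t-k/2\in a-1-\mathbb Z_{\geq0}$, which contradicts the choice of $a$. Thus $\omega'=\mathbb C$. Using (\ref{eqn duality}) again, we find $\bn''$ of length $k$ with $\Ext^p(K_{\bn''}(\pi),X)\neq0$. By induction,
\[ p\leq h^k_{\chi-\Gamma}(\pi)\leq\kappa(\pi,\chi-\Gamma)\leq\kappa(\pi,\chi). \qedhere \]
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem general position}
Let $\pi$ be as above and let $\chi=\chi^0+\sum_{i\in I}\Delta_i^{+k}$. Suppose that members of any two different multisets among $\chi^0,\Delta_1,\ldots,\Delta_l$ are unrelated. If $n_t\geq n_k=\deg\chi$ for all $t$, then
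\[ h_\chi(K_{\bn}(\pi))=\sum_{i\in I}d_i. \]
\end{lemma}

\begin{proof}
Put $p=\sum_{i\in I}d_i$, which equals $\kappa(\pi,\chi)$. We use induction on $l$, the case $l=0$ being Lemma \ref{lem flat}. Write $\pi=\St(\Delta_1)\times\pi'$.

Suppose that $1\notin I$, and consider the filtration in Corollary \ref{cor filtration}(1) for $\omega=\St(\Delta_1)$. The layers with $\deg\omega'>0$ have $h_\chi=-\infty$. The others have $h_\chi\leq p$ by Proposition \ref{prop upper}. The bottom layer is $K_{\bn}(\pi')$, which has $h_\chi=p$ by induction. We conclude by Lemma \ref{lem les}(1).

Suppose that $1\in I$, and let $r$ be the degree of the members of $\Delta_1$. Conditions (i) and (ii) of Proposition \ref{prop lengthen} hold for $\Delta_1$ and $Y=\pi'$. The integers $n'_t=n_t-(d_1+t)r$ satisfy $n'_t\geq n'_k=\deg(\chi-\Delta_1^{+k})$. By induction,
\[ d_1+h_{\chi-\Delta_1^{+k}}(K_{\bn'}(\pi'))=p. \]
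Together with Proposition \ref{prop upper}, this shows that the maximum in Proposition \ref{prop lengthen} equals $p$. Part (2) of that proposition finishes the proof.
\end{proof}

\subsection{The formula}
From now on, $1\leq n<N$ and $k=N-n$, as in the introduction.

\begin{theorem}\label{thm local}
Let $\pi$ be an irreducible generic representation of $G_N$ and let $\deg\chi=n$. Then $h_\chi(\pi|_{G_n})=\kappa(\pi,\chi)$.
\end{theorem}

\begin{proof}
One inequality is Proposition \ref{prop upper}. For the other, choose $I$ attaining $\kappa(\pi,\chi)$. Put $\pi_i=\St(\Delta_i)$. Put $\chi^i=\Delta_i^{+k}$ for $i\in I$ and $\chi^i=\emptyset$ for $i\notin I$, and let $\chi^0$ be the rest of $\chi$. For general $u$, Lemma \ref{lem general position} applies to $\pi_u$, $\chi_u$ and $n_t=N-t$. Now use Proposition \ref{prop finite}(2).
\end{proof}

\begin{theorem}\label{thm pd}
Let $\pi=\St(\Delta_1)\times\ldots\times\St(\Delta_l)$ be an irreducible generic representation of $G_N$, with $d_i=|\Delta_i|$ and $\rho_i\in\Delta_i$. Then $\pd\pi_{\fs}$ is the maximum of $\sum_{i\in I}d_i$ over the subsets $I$ which satisfy (\ref{eqn constraint}) for every $\rho$. In particular, $\pi_{\fs}$ is projective if and only if $\mu_{\fs}(\rho_i)<d_i+k$ for all $i$.
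\end{theorem}

\begin{proof}
The inequalities (\ref{eqn constraint}) say exactly that some $\chi\in\fs$ contains $\sum_{i\in I}\Delta_i^{+k}$. Apply Theorem \ref{thm local} and Proposition \ref{prop finite}(1).
\end{proof}

\begin{corollary}\label{cor corank one}
Let $\pi$ be an irreducible representation of $G_{n+1}$ with $\pi_{\fs}\neq0$. Then $\pi_{\fs}$ is projective if and only if $\pi$ is generic and $\mu_{\fs}(\rho_i)\leq d_i$ for all $i$.
\end{corollary}

\begin{proof}
It remains to exclude non-generic $\pi$, and for this we argue as in \cite{Ch21}. By Proposition \ref{prop finite}(1), $\pi_{\fs}$ has an irreducible quotient $\sigma$. Prasad's formula \cite{Pr18} states that
\[ \sum_i(-1)^i\dim\Ext^i_{G_n}(\pi,\sigma)=\dim\Wh(\pi)\cdot\dim\Wh(\sigma). \]
If $\pi$ is not generic, the right hand side is zero, and so some higher Ext-group is non-zero.
\end{proof}

The classes $\fs$ with $\pi_{\fs}\neq0$ are described explicitly in \cite{Ch21}.

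\begin{corollary}\label{cor stable}
For $\pi$ as in Theorem \ref{thm pd},
\[ \pd(\pi|_{G_n})=\max\Big\{\sum_{i\in I}d_i\ :\ \sum_{i\in I}(d_i+k)\deg\rho_i\leq n\Big\}. \]
In particular, $\pi|_{G_n}$ is projective for all irreducible generic $\pi$ if and only if $N\geq2n$.
\end{corollary}

\begin{proof}
The formula follows by taking the maximum over $\fs$. If $N\geq2n$, then $d_i+k>n$, and only $I=\emptyset$ is allowed. If $N<2n$, then $1+k\leq n$, and an irreducible principal series has non-projective restriction.
\end{proof}

\begin{remark}
For $k=1$, the corollary says that $\pi|_{G_n}$ is projective if and only if $\deg\rho_i\geq\sum_{j\neq i}d_j\deg\rho_j$ for all $i$. This means that either $l=1$, or $\pi$ is a product of two cuspidal representations of equal degree. We thus recover the classification in \cite{Ch21}.
\end{remark}

\begin{example}
Let $\pi$ be the product of the Steinberg representations of $G_2$ and $G_3$. The Iwahori component of $\pi|_{G_4}$ has projective dimension $3$. A component with three unramified characters and one ramified character has projective dimension $2$. All other components of $\pi|_{G_4}$ are projective, and so is $\pi|_{G_3}$.
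\end{example}

\section{Projectivity for unitary representations}\label{s unitary}

\subsection{Speh representations}\label{ss speh}
Let $\rho$ be a unitary cuspidal representation, and put $\Delta_\rho(d)=[-\frac{d-1}2,\frac{d-1}2]_\rho$. The Speh representation $u_\rho(d,\ell)$ is the irreducible quotient of
\begin{equation}\label{eqn speh L}
\nu^{(\ell-1)/2}\St(\Delta_\rho(d))\times\ldots\times\nu^{-(\ell-1)/2}\St(\Delta_\rho(d)),
\end{equation}
and it is also the irreducible submodule of
\begin{equation}\label{eqn speh Z}
\nu^{(d-1)/2}\langle\Delta_\rho(\ell)\rangle\times\ldots\times\nu^{-(d-1)/2}\langle\Delta_\rho(\ell)\rangle.
\end{equation}
Its highest derivative is $\nu^{-1/2}u_\rho(d,\ell-1)$. By \cite{Ta86}, any irreducible unitary representation of $G_N$ has the form
\begin{equation}\label{eqn tadic}
\pi=\pi_1\times\ldots\times\pi_l,\qquad \pi_i=\nu^{s_i}u_{\rho_i}(d_i,\ell_i),\qquad -\tfrac12<s_i<\tfrac12.
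\end{equation}
When $\ell_i\leq k$, put
\[ \Gamma_i=\nu^{s_i}\Delta_{\rho_i}(d_i+k-\ell_i+1)=[\alpha_i,\beta_i]_{\rho_i}. \]
Thus $\beta_i=s_i+(d_i+k-\ell_i)/2$ and $\alpha_i=2s_i-\beta_i$, and we have $\alpha_i<0<\beta_i$.

\begin{lemma}\label{lem first factor}
If a Jacquet module of $\pi$ has a cuspidal subquotient $\rho'_1\boxtimes\ldots\boxtimes\rho'_e$, then $\rho'_1\cong\nu^{s_i+(d_i-\ell_i)/2}\rho_i$ for some $i$.
\end{lemma}

\begin{proof}
By the geometric lemma, it suffices to consider $u_\rho(d,\ell)$. Write $\rho'_1=\nu^x\rho$. Then $\rho'_1$ is the end of a segment in (\ref{eqn speh L}), so that $x\geq(d-\ell)/2$. It is also the beginning of a segment in (\ref{eqn speh Z}), so that $x\leq(d-\ell)/2$.
\end{proof}

\subsection{Vanishing}

\begin{proposition}\label{prop unitary vanishing}
Suppose that $\ell_i\leq k$ for all $i$. If $\chi$ contains no $\Gamma_i$, then $h^k_\chi(\pi)\leq0$.
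\end{proposition}

\begin{proof}
We use induction on $|\chi|$, the empty case being trivial. Take a maximal segment contained in $\chi$, and let $C$ be the part of $\chi$ supported on it, with full multiplicities.

We first show that $C$ cannot contain both the end of some $\Gamma_i$ and the beginning of some $\Gamma_j$. Otherwise $\Gamma_i$ and $\Gamma_j$ lie on one line, and $C\supset[\alpha_j,\beta_i]_{\rho_i}$. As $C$ contains neither $\Gamma_i$ nor $\Gamma_j$, we get $\alpha_i\leq\alpha_j-1$ and $\beta_i\leq\beta_j-1$. Adding these gives $s_i\leq s_j-1$, which is impossible.

We may apply $\theta$, by Proposition \ref{prop duality}(1). So we assume that $C$ contains the end of no $\Gamma_i$. Let $\sigma$ be irreducible with cuspidal support $\chi$. Then $\sigma\cong\sigma_C\times\sigma'$, with $\sigma_C$ and $\sigma'$ irreducible of cuspidal supports $C$ and $\chi-C$. Suppose that $\Ext^p(K_{\bn}(\pi),\sigma)\neq0$. By (\ref{eqn duality}) and Corollary \ref{cor filtration}(1),
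\[ \Ext^p\big(\nu^{k/2}\omega'\times K_{\bn'}((\sigma')^\vee),\pi^\vee\big)\neq0 \]
for some $\bn'$ and some right $k$-factor $\omega'$ of $\sigma_C^\vee$.

If $\deg\omega'>0$, then (\ref{eqn frobenius}) shows that a Jacquet module of $\pi$ has an irreducible subquotient $\tau_1\boxtimes\tau_2$ with $\emptyset\neq\csupp(\tau_1)\subset\nu^{-k/2}C$. By Lemma \ref{lem first factor}, $C$ then contains some $\nu^{\beta_i}\rho_i$, contrary to our assumption. Hence $\omega'=\mathbb C$. By (\ref{eqn duality}) and induction, $p\leq h^k_{\chi-C}(\pi)\leq0$.
\end{proof}

\subsection{Non-vanishing}

\begin{proposition}\label{prop unitary nonvanishing}
Suppose that $\ell_i\leq k$ for all $i$. If $\deg\chi=n$ and $\Gamma_1\subset\chi$, then $h_\chi(\pi|_{G_n})\geq d_1$.
\end{proposition}

\begin{proof}
Write $\chi=\chi^0+\Gamma_1$. By Proposition \ref{prop finite}(2), we may replace the $s_i$ by general complex numbers, moving $\Gamma_1$ with $s_1$, provided that we then prove equality. So we assume that members of any two different multisets among $\chi^0,\csupp(\pi_1),\ldots,\csupp(\pi_l)$ are unrelated. Drop the index $1$ from $\rho_1,d_1,\ell_1,s_1$, and let $r=\deg\rho$.

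\noindent
{\bf Step 1: $h^k_\chi(\pi_1)\leq d$.} Apply Corollary \ref{cor filtration}(1) to $\pi_1\times\mathbb C$. By Lemmas \ref{lem product} and \ref{lem flat}, it suffices to show that $|\csupp(\omega')|\leq d$ for any right $k$-factor $\omega'$ of $\pi_1$ with $\nu^{k/2}\csupp(\omega')\subset\Gamma_1$. By (\ref{eqn der}), $\csupp(\omega')$ is a sum of upper parts of the $\ell$ segments in (\ref{eqn speh L}), twisted by $\nu^s$. The lowest of these segments ends at the exponent $\beta_1-k/2$, and the others end above it. So only the lowest one can contribute.

\noindent
{\bf Step 2: removing the other factors.} Write $\pi=\pi'\times\pi_1$, where $\pi'=\pi_2\times\ldots\times\pi_l$ is irreducible. Apply Corollary \ref{cor filtration} to $\pi|_{G_n}$ with $\omega=\pi'$. The layers with $\deg\omega'>0$ have $h_\chi=-\infty$, and the others have $h_\chi\leq d$ by Step 1. Since all $\ell_i\leq k$, the bottom layer is $K_{(m_1,\ldots,m_k)}(\pi_1)$, where
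\[ m_t=N-t-\sum_{i\geq2}d_i\max\{\ell_i-t,0\}\deg\rho_i\qquad(0\leq t\leq k), \]
provided that all $m_t\geq0$. To check this, put $f(t)=rd(\ell-t)$ for $t\leq\ell-1$ and $f(t)=r(d+t-\ell+1)$ for $t\geq\ell-1$. Then $f$ is convex and $m_t$ is concave in $t$. Also $m_0=f(0)$ and $m_k=n\geq\deg\Gamma_1=f(k)$. Hence
\begin{equation}\label{eqn ranks}
m_t\geq f(t)>0\qquad(0\leq t\leq k).
\end{equation}
By Lemma \ref{lem les}(1), it remains to show that $h_\chi(K_{(m_1,\ldots,m_k)}(\pi_1))\geq d$.

\noindent
{\bf Step 3: a direct summand.} Let $\Delta=\nu^s\Delta_\rho(d)$. We claim that the module $M=K_{(m_1,\ldots,m_{\ell-1})}(\pi_1)$ has a direct summand $\St(\Delta)\times Y$, where $Y$ is flat, $\Wh(Y)\neq0$, and $Y$ lies in blocks $\mathfrak t$ with $\mu_{\mathfrak t}(\rho)=0$. For $\ell=1$, take $Y=\mathbb C$.

Let $\ell>1$. By (\ref{eqn ranks}) and Corollary \ref{cor filtration}(2), the bottom layer of $M$ is $\St(\Delta)\times K_{\mathbf a}(\mathbb C)$ for some $\mathbf a$ of length $\ell-1$. By (\ref{eqn speh Z}), each derivative in a non-zero iterated derivative of $\pi_1$ has order at most $rd$. Hence all the other layers have $|\csupp(\omega')|>d$. The projection of $M$ to the blocks with $\mu_{\mathfrak t}(\rho)=d$ is therefore $\St(\Delta)\times Y$, where $Y$ is the projection of $K_{\mathbf a}(\mathbb C)$ to the blocks with $\mu_{\mathfrak t}(\rho)=0$. By Lemma \ref{lem flat}, $Y$ is flat and contains the corresponding projection of a Gelfand--Graev representation. The latter is non-zero, since every block contains a generic representation, and evaluation at $1$ is a non-zero Whittaker functional on it. This proves the claim.

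\noindent
{\bf Step 4: conclusion.} Put $k'=k-\ell+1\geq1$, so that $\Delta^{+k'}=\Gamma_1$. We apply Proposition \ref{prop lengthen} to $k'$, $\Delta$ and $Y$. Condition (i) is clear, and (ii) holds by (\ref{eqn commute}). By Lemma \ref{lem flat} and (\ref{eqn ranks}), the hypotheses of part (2) hold for the sequence $(m_\ell,\ldots,m_k)$ with $p=d$. So the direct summand $K_{(m_\ell,\ldots,m_k)}(\St(\Delta)\times Y)$ of $K_{(m_1,\ldots,m_k)}(\pi_1)$ has $h_\chi=d$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm unitary}
Let $\pi$ be an irreducible unitary representation of $G_N$, written as in (\ref{eqn tadic}), and suppose that $\pi_{\fs}\neq0$. Then $\pi_{\fs}$ is projective if and only if $\ell_i\leq k$ and $\mu_{\fs}(\rho_i)\leq d_i+k-\ell_i$ for all $i$.
\end{theorem}

\begin{proof}
Suppose first that all $\ell_i\leq k$. The second condition says that no $\chi\in\fs$ contains any $\Gamma_i$. So the result follows from Propositions \ref{prop unitary vanishing}, \ref{prop unitary nonvanishing} and \ref{prop finite}(1).

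Now suppose that $\ell_1>k$, say. By (\ref{eqn speh Z}), every right $k$-factor of $\pi_1$ has positive degree. By Corollary \ref{cor filtration}(1) and Lemma \ref{lem product}, $h_\chi(\pi|_{G_n})=-\infty$ whenever $\chi$ is disjoint from $\nu^{k/2}\csupp(\pi_1)$.

If $\pi_{\fs}$ were projective, it would have a non-zero finitely generated projective summand $M$. An irreducible quotient of $M$ embeds in a product $\rho'_1\times\ldots\times\rho'_e$ of cuspidal representations. The spaces
\[ \Hom_{G_n}(M,\nu^{u_1}\rho'_1\times\ldots\times\nu^{u_e}\rho'_e) \]
are the fibres of a vector bundle, and so they are non-zero for all $u$. For general $u$, this contradicts the previous paragraph.
\end{proof}

\section{Appendix: Finitely generated direct summands}

\subsection{Support projections}
Let $\fo$ be the ring of integers of $F$, with uniformizer $\varpi$. The vertices of the building of $G_N$ are the homothety classes $[L]$ of lattices in $F^N$, and its simplices are the periodic lattice chains. Fix $e\geq1$. For a vertex $x=[L]$, let $e_x$ be the idempotent attached to the group $J_x=1+\varpi^e\End(L)$. Idempotents of adjacent vertices commute, and for a simplex $\eta$ we put $e_\eta=\prod_{x\in\eta}e_x$.

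For $V\in\Alg(G_N)$ and a subcomplex $\Sigma$, set
\[ V_\Sigma=\sum_{x\in\Sigma}e_xV,\qquad V^\Sigma=\bigcap_{x\in\Sigma}\ker e_x. \]
We need the following results of Meyer and Solleveld, which extend \cite{SS97}.

\begin{theorem}\label{thm MS} \cite[Theorems 2.4 and 2.12]{MS10}
Let $\Sigma$ be a convex subcomplex.
\begin{enumerate}
\item The cellular chain complex of $\Sigma$ with coefficients $\eta\mapsto e_\eta V$ is a resolution of $V_\Sigma$.
\item If $\Sigma$ is finite, then $E_\Sigma=\sum_{\eta\in\Sigma}(-1)^{\dim\eta}e_\eta$ is an idempotent with image $V_\Sigma$ and kernel $V^\Sigma$.
\end{enumerate}
\end{theorem}

For a set $\mathcal O$ of matrices, let $\Sigma(\mathcal O)$ be the full subcomplex on the $\mathcal O$-stable lattices. It meets each apartment in an intersection of half-apartments, and so it is convex. Sums and intersections of $\mathcal O$-stable lattices are again $\mathcal O$-stable.

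The proof of the next lemma is a cancellation argument of the kind used in \cite{MS10} and \cite{BKV16}.

\begin{lemma}\label{lem split}
If $\Sigma=\Sigma(\mathcal O)$ is non-empty, then $V=V_\Sigma\oplus V^\Sigma$.
\end{lemma}

\begin{proof}
Fix any vertex $x=[L]$. The finite convex complexes
\[ \Sigma_j=\Sigma(\mathcal O\cup\varpi^j\End(L)) \]
exhaust $\Sigma$. Hence $V_\Sigma\cap V^\Sigma=0$ by Theorem \ref{thm MS}(2). We shall show that $E_{\Sigma_j}e_x$ is independent of $j$ for large $j$. For $v\in e_xV$, it follows that $v-E_{\Sigma_j}v\in V^\Sigma$, and so $e_xV\subset V_\Sigma+V^\Sigma$. This suffices. Indeed, by \cite{Be84}, $V$ is the direct sum of $\sum_xe_xV$ and a subrepresentation killed by all the $e_x$.

Choose an $\mathcal O$-stable lattice $\Lambda$ and $c\geq0$ with $\varpi^cL\subset\Lambda\subset L$. For a lattice $M$, let $y_1(M)\leq\ldots\leq y_N(M)$ be the exponents of its elementary divisors relative to $L$. Call $y_{i+1}(M)-y_i(M)$ the $i$-th \emph{gap} of $[M]$. Call a simplex \emph{far} if, for some $i$, one of its vertices has $i$-th gap at least $c+3$. The least such $i$ is its \emph{index}. Only finitely many simplices are not far. So it suffices to show that the far simplices of $\Sigma_j$ contribute zero to $E_{\Sigma_j}e_x$.

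Let $\eta\in\Sigma_j$ be far, of index $i$. Choose a basis of $L$ adapted to the lattice chain of $\eta$. The exponent vectors of two members of the chain differ by a vector whose entries take at most two consecutive values. Hence the basis splits into a set $A$ of $i$ vectors and a set $B$ of $N-i$ vectors with the following property: in every member of the chain, the $B$-exponents exceed the $A$-exponents by at least $c+2$. Write $M=M_A\oplus M_B$ accordingly.

For members $M\supset M'\supset\varpi M$, put $M*M'=M'_A\oplus M_B$. With $g=y_i(M)+1$, we have
\[ M_B\subset M\cap\varpi^g\Lambda\subset M\cap\varpi^gL\subset\varpi M_A\oplus M_B, \]
and therefore
\[ M*M'=(M\cap\varpi^gL)+M'=(M\cap\varpi^g\Lambda)+M'. \]
These expressions show that $M*M'$ does not depend on the basis, and that it is stable under both $\varpi^j\End(L)$ and $\mathcal O$.

Label each step $M\supset M'$ between consecutive members of the chain by $\mathsf A$, $\mathsf B$ or $\mathsf M$, according as it changes only the $A$-part, only the $B$-part, or both. This gives a cyclic word. Inserting $M*M'$ into a step $\mathsf M$ replaces that letter by $\mathsf{AB}$. Conversely, the middle lattice of any pair of steps $\mathsf{AB}$ arises by such an insertion. Each gap of $M*M'$ is at most the corresponding gap of $M$ or of $M'$. So insertion and its inverse preserve the set of far simplices of $\Sigma_j$ of index $i$.

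The occurrences of $\mathsf{AB}$ in a word are disjoint, and an insertion creates exactly one new occurrence. Hence every far simplex is obtained from a unique far simplex $\eta_0$ with no occurrence of $\mathsf{AB}$, by insertions at a unique subset of the letters $\mathsf M$ of $\eta_0$. The word of $\eta_0$ has at least one $\mathsf M$. Otherwise it would contain both $\mathsf A$ and $\mathsf B$, and so, being cyclic, it would contain $\mathsf{AB}$. Thus the signs $(-1)^{\dim\eta}$ sum to zero over the simplices obtained from $\eta_0$.

It remains to see that an insertion does not change $e_\eta e_x$. Let $y=[M*M']$. Of the four blocks of $\End(M*M')$, the block $\Hom(M'_A,M_B)$ lies in $\End(L)$, and each of the other three lies in $\End(M)$ or $\End(M')$. The block Iwahori factorization of $J_y$ now gives $e_\eta e_ye_x=e_\eta e_x$.
\end{proof}

\subsection{Proof of Proposition \ref{prop finite}}
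Let $\mathcal A=\fo I_n\oplus\mathrm{Mat}_k(\fo)$, a ring of block diagonal matrices which commutes with $G_n$. For $R\geq0$, put $\Sigma^R=\Sigma(\varpi^R\mathcal A)$. These complexes are $G_n$-stable, increase with $R$, and exhaust the building.

If $[L]\in\Sigma^R$, then $\varpi^R\mathcal AL\subset L\subset\mathcal AL$. The $\mathcal A$-stable lattices form a single orbit under $G_n$ and homotheties. So $G_n$ has finitely many orbits on the simplices of $\Sigma^R$. If $g\in G_n$ and $gL=\varpi^jL$, then $j=0$, because $g$ fixes a non-zero vector. So the stabilizers in $G_n$ of simplices are compact and open.

Let $V\in\Alg(G_N)$ have finite length. By \cite{Be84}, we can choose $e$ so that all representations in the blocks meeting $V$ are generated by their $J_x$-fixed vectors. Put $V_R=V_{\Sigma^R}$, so that $V=\bigcup_RV_R$. By Theorem \ref{thm MS}(1), $V_R$ has a finite resolution by finite sums of the finitely generated projective representations
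\begin{equation}\label{eqn resolution}
\ind_{H_\eta}^{G_n}(e_\eta V\otimes\epsilon_\eta).
\end{equation}
Here $H_\eta$ is the stabilizer of $\eta$ in $G_n$, and $\epsilon_\eta$ is the orientation character. By Lemma \ref{lem split}, $V_R$ is a direct summand of $V|_{G_n}$. Hence, with $V_{-1}=0$,
\begin{equation}\label{eqn sum}
V|_{G_n}\cong\bigoplus_{R\geq0}V_R/V_{R-1},
\end{equation}
and each summand is finitely generated.

For (1), it now suffices to show that $\pd M=\max_{\chi\in\fs}h_\chi(M)$ for a non-zero finitely generated $M$ in the block $\fs$. This is standard. Let $p=\pd M$. Then $\Ext^p(M,M')\neq0$ for some finitely generated $M'$, and this group is a finitely generated module over the Bernstein centre of the block \cite{Be84}. The functor $\Ext^p(M,-)$ is right exact. So, for a suitable maximal ideal $\mathfrak m$ of the centre,
\[ \Ext^p(M,M'/\mathfrak mM')\cong\Ext^p(M,M')/\mathfrak m\,\Ext^p(M,M')\neq0. \]
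Since $M'/\mathfrak mM'$ has finite length, (1) follows.

For (2), regard $u$ as a point of the torus $T=(\mathbb C^\times)^l$ of unramified characters. The same $e$ works for all $\pi_u$. For each ordering $w$ of the members of $\chi$, let $\sigma_{w,u}$ be the product of the members of $\chi_u$ in that order. Put
\[ Z_{w,R}=\{u\in T:\Ext^p_{G_n}((\pi_u)_R,\sigma_{w,u})\neq0\}. \]
By (\ref{eqn resolution}), this Ext-group is computed by a finite complex whose terms are finite sums of spaces $\Hom_{H_\eta}(e_\eta\pi_u\otimes\epsilon_\eta,\sigma_{w,u})$. As $H_\eta$ is compact and open, these spaces are the fibres of algebraic vector bundles of finite rank on $T$, and the differentials are algebraic. Thus $Z_{w,R}$ is Zariski closed.

Every irreducible representation with cuspidal support $\chi_u$ is a quotient of some $\sigma_{w,u}$. By the hypothesis, Lemma \ref{lem les}(2) and (\ref{eqn sum}), the countably many sets $Z_{w,R}$ cover all general $u$. Hence one of them equals $T$. At the trivial character, this gives
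\[ \Ext^p_{G_n}(\pi_1\times\ldots\times\pi_l,\sigma_{w,0})\neq0, \]
which proves (2). \qed

\end{document}
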